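# Some modular varieties with a hyperkähler model

Claude

*Autonomous unpublished manuscript*

## Introduction

We construct arithmetic quotients of irreducible Hermitian symmetric domains that are birational to hyperkähler manifolds of dimension four and six, and others that are birational to abelian fourfolds. A hyperkähler manifold is here a simply connected smooth projective variety whose holomorphic two-forms are the multiples of one symplectic form. The basic examples are the Hilbert schemes $S^{[n]}$ of K3 surfaces and the generalized Kummer varieties $K_n(A)$ of abelian surfaces [Be].

Up to étale covers, a projective manifold with trivial canonical class is a product of abelian varieties, Calabi–Yau manifolds and hyperkähler manifolds. The problem is which of these three types occur as birational models of modular varieties.

In dimension two, some Hilbert modular surfaces are birational to K3 surfaces [HV], and Hirzebruch [Hi2] found a ball quotient that is birational to an abelian surface. Holzapfel [Ho] studied further examples of this kind, guided by the idea that very many algebraic surfaces should be birational to ball quotients. In dimension three, Calabi–Yau models are known for Siegel modular varieties [BN] and for ball quotients [FS]. Gritsenko [Gr] found orthogonal modular varieties of Kodaira dimension zero in some higher dimensions.

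The question whether Hirzebruch's example has an analogue in higher dimension has a negative answer for neat groups [DD]. From dimension four on, neat ball quotients are even of general type [BT]. For groups with torsion we know of no earlier example of dimension at least four with an abelian or a hyperkähler model. We have not seen the hyperkähler question stated in print. We will show that both types occur.

Let $\omega=e^{2\pi i/3}$, $\mathcal E=\mathbb Z[\omega]$ and $E=\mathbb C/\mathcal E$. We write $\mathbb B^n$ for the complex ball.

**Theorem.** *Each of the following fourfolds is birational to $\mathbb B^4/\Gamma'$ for some subgroup $\Gamma'$ of finite index in $\mathrm{PU}(4,1;\mathcal E)$:*

1) *every abelian fourfold isogenous to $E^4$;*
2) *the generalized Kummer fourfold $K_2(A)$, for every abelian surface $A$ isogenous to $E^2$;*
3) *the Hilbert scheme $T^{[2]}$, where the K3 surface $T$ is the minimal resolution of $E^2/\langle\mathrm{diag}(\omega,\omega^2)\rangle$;*
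4) *the Calabi–Yau fourfold that Cynk and Hulek associate with $E^4$.*

So a single commensurability class produces all three types, and both known deformation types of hyperkähler fourfolds. It produces infinitely many birationally distinct hyperkähler fourfolds. By contrast, only finitely many subgroups of finite index in the Siegel modular group of genus two have a quotient that is not of general type [Bo].

There is also an example of dimension six, and one whose domain has rank two.

**Theorem.** *Let $S$ be the K3 surface birational to the double plane*
$$w^2=xy(1-x)(1-y)(x-y).$$
*Then $S^{[3]}$ is birational to an arithmetic quotient of $\mathbb B^6$, and $S^{[2]}$ is birational to an arithmetic quotient of the Hermitian half plane of degree two.*

The deep input consists of three known uniformizations of spaces of points in the plane. They are due to Allcock, Carlson and Toledo [ACT], to Kondō [Ko1], [Ko2], and to Matsumoto, Sasaki and Yoshida [MSY], [Ma]. We fix four of the points and regard the others as a point of a symmetric power of the plane. The uniformization is ramified where a moving point meets a line through two fixed points. This ramification absorbs the branching of certain coverings of the plane, and their symmetric powers become modular varieties.

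The coverings are the Kummer coverings of the complete quadrilateral from [Hi1]. The cube roots that occur are closely related to the modular forms of [AF] and the theta constants of [MT]. Maps that forget points were used for Deligne–Mostow ball quotients by Deraux [De]. Our method gives no abelian model above dimension four and no hyperkähler model above dimension six.

## 1. Fields of modular functions

Let $D$ be an irreducible Hermitian symmetric domain of dimension at least two, and let $\Gamma\subset\mathrm{Aut}(D)$ be an arithmetic lattice. Matrix groups are always replaced by their images in $\mathrm{Aut}(D)$. We denote by $M(D)$ the field of all meromorphic functions on $D$, and by $K(\Gamma)$ the subfield of $\Gamma$-invariants.

By Baily and Borel [BB], $D/\Gamma$ is a normal quasi-projective variety and $K(\Gamma)$ is its field of rational functions. A general point of $D$ has trivial stabilizer. Hence
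$$[K(\Gamma'):K(\Gamma)]=[\Gamma:\Gamma']$$
for every subgroup $\Gamma'$ of finite index. We need two elementary facts.

**1.1 Lemma.** *Let $L$ be a finite extension of $K(\Gamma)$ inside $M(D)$. Let $\Gamma'$ be the group of all elements of $\Gamma$ that fix $L$ pointwise. Then $\Gamma'$ has finite index and $L=K(\Gamma')$.*

*Proof.* Write $L=K(\Gamma)(f)$. The group $\Gamma$ permutes the finitely many roots in $M(D)$ of the minimal polynomial of $f$. Let $\Gamma''$ be the kernel of this action. Then $L\subset K(\Gamma'')$, and $K(\Gamma'')$ is a Galois extension of $K(\Gamma)$ with group $\Gamma/\Gamma''$. The Galois correspondence gives the claim. $\square$

**1.2 Lemma.** *Let $f\in M(D)$ be non-zero. Assume that every irreducible component of its divisor is fixed pointwise by some automorphism of $D$ of order $m$ that leaves $f$ invariant. Then $f$ is an $m$-th power in $M(D)$.*

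*Proof.* Let $Z$ be such a component. We linearize the automorphism at a general point of $Z$. In suitable coordinates $Z$ is given by $z_1=0$, and the automorphism is
$$(z_1,z_2,\dots,z_n)\longmapsto(\zeta z_1,z_2,\dots,z_n)$$
with a primitive $m$-th root of unity $\zeta$. Near this point $f=z_1^kh$ with a unit $h$. The invariance of $f$ gives $\zeta^k=1$.

Hence the divisor of $f$ is divisible by $m$. The local rings of $D$ are factorial, so $f$ has $m$-th roots near every point. Their germs form an unramified covering of $D$ of degree $m$. Since $D$ is simply connected, this covering has a section. $\square$

## 2. Six and seven points in the plane

For $r=6,7$ let $P_r$ be the space of ordered $r$-tuples of points in $\mathbb P^2$, no three on a line and no six on a conic, modulo projective transformations. We normalize
$$p_1=(1:0:0),\quad p_2=(0:1:0),\quad p_3=(0:0:1),\quad p_4=(1:1:1)$$
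and write
$$p_{4+j}=(x_j:y_j:1),\qquad 1\le j\le n:=r-4.$$
This identifies $P_r$ with a Zariski open subset of $\mathbb C^{2n}$. The symmetric group $\mathfrak S_r$ acts on $P_r$. Its subgroup $\mathfrak S_n$, which fixes the first four points, permutes the pairs $(x_j,y_j)$.

The point $p_{4+j}$ lies on none of the six lines through two of $p_1,\dots,p_4$. Hence the functions
$$x_j,\quad y_j,\quad 1-x_j,\quad 1-y_j,\quad x_j-y_j$$
have neither zeros nor poles on $P_r$. The same holds on the larger space where we only require that no three points are collinear. We call these functions the *basic units*.

### Cubic surfaces

Blowing up the six points identifies $P_6$ with the moduli space of marked smooth cubic surfaces. The Weyl group $W(E_6)\supset\mathfrak S_6$ acts by changing the marking.

We equip $\mathcal E^5$ with the Hermitian form
$$(z,z')=-z_0\bar z'_0+z_1\bar z'_1+\dots+z_4\bar z'_4 .$$
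The negative lines in $\mathbb C^5$ form the ball $\mathbb B^4$. Let $\Gamma_4=\mathrm{PU}(4,1;\mathcal E)$, and let $\tilde\Gamma_4$ be the principal congruence subgroup of level $1-\omega$. Let $\mathcal H_4\subset\mathbb B^4$ be the union of the hyperplanes $a^\perp$, where $a\in\mathcal E^5$ and $(a,a)=1$.

**2.1 Theorem (Allcock, Carlson, Toledo [ACT]).** *One has $\Gamma_4/\tilde\Gamma_4\cong W(E_6)$, and there is a $W(E_6)$-equivariant isomorphism of algebraic varieties*
$$(\mathbb B^4-\mathcal H_4)/\tilde\Gamma_4\cong P_6 .$$

In particular the basic units are $\tilde\Gamma_4$-invariant meromorphic functions on $\mathbb B^4$ whose divisors are supported on $\mathcal H_4$. For $(a,a)=1$ the isometry
$$z\longmapsto z+(\omega-1)(z,a)\,a$$
belongs to $\tilde\Gamma_4$, has order three and fixes $a^\perp$ pointwise. By 1.2 the basic units are cubes in $M(\mathbb B^4)$.

### Plane quartics

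The blow-up of a point set in $P_7$ is a double cover of the plane, branched along a smooth quartic. This identifies $P_7$ with the moduli space of smooth plane quartics with a level two structure ([DO], Chapter IX). A permutation of the seven points does not change the quartic.

Kondō uses an even lattice $N$ of signature $(2,12)$ with an isometry $\rho$ such that $\rho^2=-1$. The ball is
$$\mathbb B^6=\{[z]\in\mathbb P(N\otimes\mathbb C);\ \rho z=iz,\ (z,\bar z)>0\}.$$
Let $\Gamma_6$ be the centralizer of $\rho$ in $\mathrm O(N)$, and let $\tilde\Gamma_6$ be the subgroup that acts trivially on $N^*/N$. Let $\mathcal H_6\subset\mathbb B^6$ be the union of the hyperplanes $a^\perp$, where $a\in N$ and $(a,a)=-2$.

**2.2 Theorem (Kondō [Ko1], [Ko2]).** *The variety $(\mathbb B^6-\mathcal H_6)/\Gamma_6$ is the moduli space of smooth plane quartics. Its covering $(\mathbb B^6-\mathcal H_6)/\tilde\Gamma_6$ is the moduli space $P_7$ of such quartics with a level two structure.*

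Let $(a,a)=-2$. From $(a,\rho a)=(\rho a,\rho^2a)$ we see that $a$ and $\rho a$ are orthogonal. The reflections in $a$ and in $\rho a$ preserve $N$ and act trivially on $N^*/N$. Their product is $-1$ on the $\rho$-stable plane spanned by $a$ and $\rho a$, and it is $+1$ on the orthogonal complement. So it commutes with $\rho$ and belongs to $\tilde\Gamma_6$.

On the $i$-eigenspace of $\rho$ this product changes the sign of $a-i\rho a$ and fixes the hyperplane $a^\perp$ pointwise. It therefore has order two on $\mathbb B^6$. By 1.2 the basic units are squares in $M(\mathbb B^6)$.

### The Hermitian half plane

Let $X=(\mathbb P^2)^6/\!/\mathrm{SL}(3)$, formed with the symmetric linearization. It is a normal projective variety that contains $P_6$. We write $(ijk)$ for the determinant of $p_i,p_j,p_k$. Each of the ten partitions $J=\{ijk\,|\,lmn\}$ of the six indices gives an invariant
$$t_J=(ijk)(lmn).$$
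By a classical result of Coble ([DO], Chapter I), the $t_J$ map $X$ onto a linear subspace $Y\cong\mathbb P^4$ of $\mathbb P^9$. Moreover $X$ is the double cover $s^2=Q(t)$ of $Y$, where $Q$ is the Igusa quartic.

The Hermitian half plane of degree two is
$$\mathbb H=\{W\in M_2(\mathbb C);\ (W-{}^t\bar W)/2i>0\}.$$
Let $\Gamma_H$ be generated by $\mathrm U(2,2;\mathbb Z[i])$ and the transposition $W\mapsto{}^tW$. Let $\tilde\Gamma_H$ be generated by the principal congruence subgroup of level $1+i$ and the transposition. For the following result we refer to [Ma], which builds on [MSY]. See also the summary in [HLTY].

**2.3 Theorem (Matsumoto).** *There are ten holomorphic theta functions $\vartheta_J$ on $\mathbb H$ such that $t_J=\vartheta_J^2$ defines an isomorphism from the Satake compactification of $\mathbb H/\tilde\Gamma_H$ onto $Y$. The group $\Gamma_H/\tilde\Gamma_H\cong\mathfrak S_6$ acts on $Y$ as the group of permutations of the six points. The function $Q(\vartheta_J^2)$ is the square of a holomorphic function on $\mathbb H$.*

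Signs have been absorbed into the $\vartheta_J$. By the last statement, the embedding $\mathbb C(Y)\subset M(\mathbb H)$ extends to
$$\mathbb C(X)=\mathbb C(Y)\Bigl(\sqrt{Q(t)/t_J^4}\Bigr).$$
We claim that each basic unit $f$ has even order along each irreducible hypersurface $Z\subset\mathbb H$.

The map $\mathbb H\to Y$ has discrete fibres and $X\to Y$ is finite. So the centre on $X$ of the valuation $\mathrm{ord}_Z$ has dimension at least three. Its restriction to $\mathbb C(X)$ is therefore trivial, or equal to $e\cdot\mathrm{ord}_V$ for a prime divisor $V\subset X$ and a positive integer $e$. We may assume the second case and $\mathrm{ord}_V f\ne0$.

Then $V$ is one of the twenty divisors $(ijk)=0$. A general point of $V$ is a stable configuration with trivial stabilizer and exactly one collinear triple, and $(ijk)$ vanishes there to first order. Let $J$ be the partition containing this triple, and let $J'\ne J$. Then $\mathrm{ord}_V(t_J/t_{J'})=1$. But
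$$t_J/t_{J'}=(\vartheta_J/\vartheta_{J'})^2$$
on $\mathbb H$, so $e$ is even. This proves the claim. As at the end of the proof of 1.2, it follows that $f$ is a square.

We collect the three cases.

**2.4 Proposition.** *Let $(D,\Gamma,r,m)$ be one of*
$$(\mathbb B^4,\Gamma_4,6,3),\qquad(\mathbb B^6,\Gamma_6,7,2),\qquad(\mathbb H,\Gamma_H,6,2).$$
*There are inclusions of fields*
$$K(\Gamma)\subset\mathbb C(P_r)^{\mathfrak S_r}\subset\mathbb C(P_r)\subset M(D),$$
*where $\mathbb C(P_r)$ is finite over $K(\Gamma)$. Every basic unit is an $m$-th power in $M(D)$.*

## 3. Hilbert schemes

Consider the Kummer extension
$$L_m=\mathbb C(x,y)\bigl(\sqrt[m]{x},\ \sqrt[m]{y},\ \sqrt[m]{1-x},\ \sqrt[m]{1-y},\ \sqrt[m]{x-y}\bigr).$$

**3.1 Theorem.** *Let $(D,\Gamma,r,m)$ be as in 2.4, and let $n=r-4$. Let $S$ be a smooth projective surface with*
$$\mathbb C(x,y)\subset\mathbb C(S)\subset L_m .$$
*Then $S^{[n]}$ is birational to $D/\Gamma'$ for a subgroup $\Gamma'\subset\Gamma$ of finite index.*

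*Proof.* We identify $\mathbb C(P_r)$ with the function field of $(\mathbb P^2)^n$. Let $R$ be the splitting field over $\mathbb C(P_r)$ of the polynomials $T^m-f$, where $f$ runs through the basic units.

The $5n$ basic units are pairwise non-proportional irreducible polynomials, so they are independent modulo $m$-th powers. Hence $R$ is the function field of the $n$-th power of a surface with function field $L_m$. In particular
$$\mathbb C(P_r)\subset\mathbb C(S^n)\subset R.$$
By 2.4 all these polynomials split in $M(D)$. So the embedding of $\mathbb C(P_r)$ extends to $R$.

The rational map $S^n\dashrightarrow(\mathbb P^2)^n$ commutes with permutations of the factors. We obtain
$$K(\Gamma)\subset\mathbb C(P_r)^{\mathfrak S_n}\subset\mathbb C(S^n)^{\mathfrak S_n}\subset M(D),$$
where the first two extensions are finite. The third field is the function field of $S^{[n]}$. Now we apply 1.1. $\square$

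Take $m=2$ and the double plane
$$w^2=xy(1-x)(1-y)(x-y).$$
Its branch curve consists of the six lines joining $p_1,\dots,p_4$, one of which is the line at infinity. This sextic has four ordinary triple points, three nodes and no other singularities. These singularities are simple, so the minimal resolution $S$ of the double plane is a K3 surface. Its Hilbert schemes are hyperkähler manifolds [Be]. This gives the second theorem of the introduction.

**3.2 Theorem.** *For this K3 surface, the hyperkähler sixfold $S^{[3]}$ is birational to the quotient of $\mathbb B^6$ by a subgroup of finite index in $\Gamma_6$. The hyperkähler fourfold $S^{[2]}$ is birational to the quotient of $\mathbb H$ by a subgroup of finite index in $\Gamma_H$.*

## 4. Abelian fourfolds and Kummer fourfolds

In the case $m=3$ we can go beyond the field $L_3$, since cube roots of $x$ and $1-x$ define an elliptic curve. In this section we write
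$$(\xi_1,\xi_2,\xi_3,\xi_4)=(x_1,y_1,x_2,y_2).$$

Let $\Delta_1$ be the group of all transformations $u\mapsto\omega^ku+\lambda$ of $\mathbb C$, where $\lambda\in\mathcal E$. The quotient $\mathbb C/\Delta_1$ is a projective line with three branch points, each of index three. We choose a generator $\varphi$ of its function field that takes the values $0,1,\infty$ at these points.

All zeros and poles of $\varphi$ and $1-\varphi$ on $\mathbb C$ have order three. Hence
$$\varphi=\alpha^3,\qquad 1-\varphi=\beta^3$$
with meromorphic functions $\alpha,\beta$ on $\mathbb C$. A translation by an element of $\mathcal E$ multiplies them by cube roots of unity, so they are periodic under $3\mathcal E$. They define a non-constant holomorphic map from $\mathbb C/3\mathcal E$ to the Fermat cubic $C$. Both curves have genus one. Therefore
$$(\alpha:\beta:1):\mathbb C\longrightarrow C$$
is an unramified covering.

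**4.1 Proposition.** *There is a holomorphic map*
$$F=(u_1,u_2,u_3,u_4):\mathbb B^4\longrightarrow\mathbb C^4$$
*with $\varphi(u_\nu)=\xi_\nu$ for all $\nu$. Its image contains a non-empty open set.*

*Proof.* By 2.4 we have $\xi_\nu=a_\nu^3$ and $1-\xi_\nu=b_\nu^3$ with $a_\nu,b_\nu\in M(\mathbb B^4)$. The map $(a_\nu:b_\nu:1)$ to $C$ is holomorphic outside an analytic subset of codimension at least two. The complement of this subset is simply connected. On it, the map lifts through the covering $\mathbb C\to C$ to a holomorphic function $u_\nu$. By Riemann's second extension theorem, $u_\nu$ extends to $\mathbb B^4$. We have
$$\varphi(u_\nu)=\alpha(u_\nu)^3=a_\nu^3=\xi_\nu .$$
The $\xi_\nu$ are local coordinates at a general point of $\mathbb B^4$, and so the $u_\nu$ are too. $\square$

Let $\tau(u_1,u_2,u_3,u_4)=(u_3,u_4,u_1,u_2)$. We introduce the crystallographic group
$$\Delta=\Delta_1^4\rtimes\langle\tau\rangle .$$
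For a subgroup $\Delta'$ of finite index, $\mathbb C^4/\Delta'$ is a finite quotient of an abelian variety. Its function field $K(\Delta')$ consists of all $\Delta'$-invariant meromorphic functions on $\mathbb C^4$.

By 4.1, pull-back under $F$ embeds $K(\Delta')$ into $M(\mathbb B^4)$. The map $\tau$ corresponds to the exchange of $p_5$ and $p_6$. Hence
$$F^*K(\Delta)=\mathbb C(P_6)^{\mathfrak S_2}.$$
By 2.1 this is an extension of $K(\Gamma_4)$ of degree $\#W(E_6)/2=25920$. So $F^*K(\Delta')$ is a finite extension of $K(\Gamma_4)$, and 1.1 gives:

**4.2 Theorem.** *For every subgroup $\Delta'\subset\Delta$ of finite index there is a subgroup $\Gamma'\subset\Gamma_4$ of index $25920\,[\Delta:\Delta']$ such that $F$ induces a birational map*
$$\mathbb B^4/\Gamma'\dashrightarrow\mathbb C^4/\Delta'.$$

To prove the first theorem of the introduction, it remains to choose $\Delta'$.

1) An abelian fourfold isogenous to $E^4$ is of the form $\mathbb C^4/\Lambda$, where $\Lambda\subset\mathcal E^4$ has finite index. We take $\Delta'=\Lambda$.

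2) Let $A$ be isogenous to $E^2$. After scaling we can write $A=\mathbb C^2/\Lambda$ with $\Lambda\subset3\mathcal E^2$. We put $u=(u_1,u_2)$, $v=(u_3,u_4)$ and
$$z_k=\omega^ku+\omega^{-k}v,\qquad k\in\mathbb Z/3\mathbb Z .$$
This identifies $\mathbb C^4$ with the space of triples $(z_0,z_1,z_2)$ of vectors in $\mathbb C^2$ with sum zero. The inverse map is
$$u=\frac13\sum_k\omega^{-k}z_k,\qquad v=\frac13\sum_k\omega^kz_k .$$
The triples with all $z_k\in\Lambda$ therefore form a sublattice $\Lambda'\subset\mathcal E^4$ of finite index.

The element $(u,v)\mapsto(\omega u,\omega^{-1}v)$ of $\Delta$ permutes the $z_k$ cyclically, and $\tau$ exchanges $z_1$ and $z_2$. These two elements generate a group $\mathfrak S_3$ that preserves $\Lambda'$. For $\Delta'=\Lambda'\rtimes\mathfrak S_3$ we get
$$\mathbb C^4/\Delta'=\{(z_0,z_1,z_2)\in A^3;\ z_0+z_1+z_2=0\}/\mathfrak S_3 .$$
The Hilbert–Chow morphism maps $K_2(A)$ birationally onto this variety.

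3) Let $\Delta_2=\mathcal E^2\rtimes\langle\mathrm{diag}(\omega,\omega^2)\rangle\subset\Delta_1^2$. Then $T$ is the minimal resolution of $\mathbb C^2/\Delta_2$. For
$$\Delta'=(\Delta_2\times\Delta_2)\rtimes\langle\tau\rangle$$
the quotient $\mathbb C^4/\Delta'$ is the symmetric square of $\mathbb C^2/\Delta_2$. It is birational to $T^{[2]}$.

4) Let $G$ be the group of diagonal $4\times4$ matrices of determinant one whose entries are powers of $\omega$. Cynk and Hulek [CH] showed that $E^4/G$ has a resolution that is a Calabi–Yau manifold. We take $\Delta'=\mathcal E^4\rtimes G$. $\square$

**4.3 Corollary.** *Infinitely many pairwise non-birational hyperkähler fourfolds are birational to quotients of $\mathbb B^4$ by subgroups of finite index in $\Gamma_4$.*

*Proof.* For an integer $f\ge1$ let $A_f=E\times\mathbb C/(\mathbb Z+f\omega\mathbb Z)$. By Shioda and Mitani [SM], its transcendental lattice has the Gram matrix
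$$\begin{pmatrix}2f&f\\ f&2f\end{pmatrix},$$
of determinant $3f^2$. This is also the transcendental lattice of $K_2(A_f)$ with respect to the Beauville–Bogomolov form [Be]. A birational map of hyperkähler manifolds induces a Hodge isometry of their second integral cohomology groups [Hu]. So the fourfolds $K_2(A_f)$ are pairwise non-birational. $\square$

## 5. The symplectic forms

We finally write down the symplectic forms as differential forms on the domain.

In 3.2 let $w_j\in M(D)$ be the square root of $x_jy_j(1-x_j)(1-y_j)(x_j-y_j)$ determined by the embedding in the proof of 3.1. The two-form of $S$ is $dx\wedge dy/w$. So the symplectic form of $S^{[n]}$ pulls back to
$$\sum_{j=1}^n\frac{dx_j\wedge dy_j}{w_j},\qquad n=2,3 .$$

On the Fermat cubic $a^3+b^3=1$ the holomorphic differential is $da/b^2$. With the cube roots from 4.1 and a constant $c\ne0$, this gives
$$du_\nu=c\,\frac{d\xi_\nu}{a_\nu^2b_\nu^2}=c\,\frac{d\xi_\nu}{\bigl(\xi_\nu(1-\xi_\nu)\bigr)^{2/3}} .$$
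These four forms span the holomorphic one-forms of the abelian models. Up to constant factors, the symplectic forms of $T^{[2]}$ and of $K_2(A)$ pull back to
$$du_1\wedge du_2+du_3\wedge du_4\qquad\text{and}\qquad du_1\wedge du_4+du_3\wedge du_2 ,$$
respectively. For all fourfolds of the first theorem, the four-form without zeros is the same form $du_1\wedge du_2\wedge du_3\wedge du_4$ on $\mathbb B^4$.
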